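\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\CO{{\mathcal{O}}}
\def\CC{{\mathcal{C}}}
\def\F{{\mathbb{F}}}
\def\Z{{\mathbb{Z}}}
\def\Br{\mathrm{Br}}
\def\ch{\mathrm{ch}}
\def\diag{\mathrm{diag}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Ind{\mathrm{Ind}}
\def\op{\mathrm{op}}
\def\eps{\varepsilon}
\def\ten{\otimes}

\title{On $p$-permutation equivalent blocks which are not splendidly equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a $p$-permutation equivalence between two blocks of finite
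group algebras does not imply the existence of a splendid Rickard
equivalence between them. The counterexample consists of two $2$-blocks
of a subgroup of index $3$ in $\GL_3(4)\times\GL_3(4)$, and these blocks
are not even splendidly stably equivalent. More generally, there is no
bound on the number of splendid Rickard equivalence classes within a
single $p$-permutation equivalence class. The obstruction to a complex is obtained by
applying the Brauer construction to the product of a bimodule with its
dual, as in Linckelmann's local criterion for stable equivalences.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, and let $\CO$ be a complete discrete valuation ring
of characteristic zero with an algebraically closed residue field $k$ of
characteristic $p$. We assume that the field of fractions $K$ of $\CO$
is large enough for all finite groups below. Let $A$, $B$ be sums of
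block algebras of finite groups $G$, $H$ over $\CO$ or over $k$. We call
an $A$-$B$-bimodule {\it diagonal} if it is a $p$-permutation module for
$G\times H$ and is projective on either side. A bounded complex $X$ of
diagonal bimodules is a {\it splendid stable equivalence} if there are
homotopy equivalences
$$X\ten_B X^*\simeq A\oplus W\ ,\qquad X^*\ten_A X\simeq B\oplus W'$$
for some bounded complexes $W$, $W'$ of projective bimodules. It is a
{\it splendid Rickard equivalence} if one can take $W=0$ and $W'=0$; see
Rickard \cite{Rickard} and Rouquier \cite{Rouquier}. A
{\it $p$-permutation equivalence} is an element $\gamma$ of the
Grothendieck group of diagonal $A$-$B$-bimodules, taken with respect to
direct sums, such that $\gamma\cdot_B\gamma^*=[A]$ and
$\gamma^*\cdot_A\gamma=[B]$. This notion is due to Boltje and Xu
\cite{BX}, and was extended by Linckelmann \cite{Liperm} and by Boltje and
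Perepelitsky \cite{BP}.

The alternating sum of the terms of a splendid Rickard equivalence is a
$p$-permutation equivalence. It is natural to ask whether, conversely,
$p$-permutation equivalent blocks are always splendidly Rickard
equivalent. A positive answer would reduce the splendid form of
Brou\'e's abelian defect group conjecture to a statement about
Grothendieck groups. To our knowledge this question has been open since
$p$-permutation equivalences were introduced. We answer it in the
negative.

\begin{Theorem} \label{main}
Let $p=2$ and
$G=\{(g,h)\in\GL_3(4)\times\GL_3(4)\ |\ \det g=\det h\}$.
There are blocks $b$, $c$ of $\CO G$, with defect groups of order
$2^{12}$, such that $\CO Gb$ and $\CO Gc$ are $p$-permutation equivalent,
but there is no splendid stable equivalence between $kGb$ and $kGc$. In
particular, $b$ and $c$ are not splendidly Rickard equivalent, either
over $\CO$ or over $k$.
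\end{Theorem}

The standard invariants of splendid equivalences cannot separate such a
pair of blocks: by \cite{BP}, $p$-permutation equivalent blocks are
isotypic, and they have the same fusion systems and the same
K\"ulshammer-Puig classes. The closest earlier result known to us is due
to Miller \cite{Miller}. He showed that an orthogonal unit of the trivial
source ring must satisfy a Frobenius stability condition if it comes from
an endotrivial complex. That is a constraint on individual
self-equivalences of a group algebra, and does not by itself distinguish
two blocks, but it is an essential ingredient below. Our choice of groups
was suggested by the work of Park \cite{Park} on $\PSL_3(p)$, which shows
that a cohomology class of a centric fusion category need not be
determined by its restrictions to automorphism groups; see also Puig
\cite{Puig}. A different gap in the hierarchy of equivalences between
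blocks is the subject of Huang \cite{Huang}.

Theorem \ref{main} is the first case of a family, for which we determine
the splendid equivalence classes completely. Let $p=2$, set
$\Gamma=\GL_3(4)$, and identify its centre $Z$ with $\F_4^\times$. Fix an
injective homomorphism $\iota:\F_4^\times\to\CO^\times$. For $n\geq 1$ set
$$G_n=\{(g_1,\dots,g_n)\in\Gamma^n\ |\ \det g_1=\dots=\det g_n\}\ .$$
This group contains $Z^n$. For $\eps=(\eps_1,\dots,\eps_n)\in(\Z/3)^n$
denote by $e_\eps$ the primitive idempotent of $\CO Z^n$ belonging to the
character $(c_1,\dots,c_n)\mapsto\prod_i\iota(c_i)^{\eps_i}$. We use the
same letters for the reductions of $\iota$ and $e_\eps$ over $k$.

\begin{Theorem} \label{family}
With this notation, the following hold.

\smallskip\noindent (i)
For $\eps\in\{\pm1\}^n$, the idempotent $e_\eps$ is a block of $\CO G_n$
whose defect groups are the Sylow $2$-subgroups of $G_n$.

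\smallskip\noindent (ii)
The $2^n$ blocks in (i) are pairwise $p$-permutation equivalent.

\smallskip\noindent (iii)
Let $\eps,\eps'\in(\Z/3)^n$. There is a splendid stable equivalence
between $kG_ne_\eps$ and $kG_ne_{\eps'}$ if and only if $\eps'$ is a
permutation of $\eps$ or of $-\eps$. In that case an automorphism of
$G_n$ sends $e_\eps$ to $e_{\eps'}$.

\smallskip\noindent
Thus the blocks in (i) form one $p$-permutation equivalence class and
exactly $\lfloor n/2\rfloor+1$ splendid Rickard equivalence classes.
\end{Theorem}

One step of our argument is in the spirit of Linckelmann's proof in \cite{Listable} that a
bimodule $M$ with fusion-stable endopermutation source is a stable
equivalence as soon as it induces local Morita equivalences. There the
Brauer construction is applied to $M\ten_BM^*\cong\End_{B^\op}(M)$, the
result is compared with the endomorphism algebras of the local bimodules,
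and one concludes that $M\ten_BM^*$ differs from $A$ by a projective
bimodule. Our argument has two parts. In Section 3 we prescribe
invertible local data and obtain a virtual bimodule which is invertible
modulo projectives; the projective error is then removed using
characters. In Section 4 we start from a splendid complex, and the same
comparison attaches to it a linear character for each centric subgroup.
For $p=2$ these characters must agree on entire intersections of
normalisers, while the local data of a virtual bimodule need only agree
on certain centralisers. The group $\GL_3(4)$ realises this difference.

\begin{Remark}
Our examples have $p=2$ and nonabelian defect groups. We do not decide
whether there are examples for odd $p$, nor whether the blocks in
Theorem \ref{main} admit a derived equivalence which is not splendid.
\end{Remark}

\section{Background material on $p$-permutation modules}

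Modules are finitely generated, and modules over $\CO$ are $\CO$-free. A
bimodule for two groups $G$, $H$ is regarded as a module for $G\times H$
by $(g,h)m=gmh^{-1}$. For a subgroup $Q$ of $G$ we set
$\Delta Q=\{(x,x)\ |\ x\in Q\}$. The following facts can be found in
Brou\'e \cite{Broue} and in \cite[Chapter 5]{Libook}.

Reduction induces a bijection between the isomorphism classes of
$p$-permutation modules over $\CO$ and over $k$. Let $M$ be a
$p$-permutation $kG$-module and $Q$ a $p$-subgroup of $G$. The Brauer
construction $M(Q)$ is a $p$-permutation $kN_G(Q)/Q$-module. It is
isomorphic to a direct summand of the restriction of $M$ to $N_G(Q)$, and
$\dim M(Q)\equiv\dim M$ modulo $p$. If $M=k\Omega$ for a $G$-set
$\Omega$, then $M(Q)=k\Omega^Q$. On $p$-permutation modules the Brauer
construction commutes with tensor products and duals, and there is a
natural isomorphism $M(Q)(R)\cong M(R)$ whenever $Q$ is normal in a
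$p$-subgroup $R$.

Let $T(\CO G)$ be the Grothendieck ring of $p$-permutation
$\CO G$-modules. For $u\in T(\CO G)$ denote by $\ch_Q(u)$ the ordinary
character of the lift of $u(Q)$ to $\CO$. Writing $x_p$ for the $p$-part
of an element $x$, we have
\begin{equation} \label{coherence}
\ch_Q(u)(x)=\ch_{Q\langle x_p\rangle}(u)(x)\qquad(x\in N_G(Q))\ .
\end{equation}
An element $u$ is {\it virtually projective}, that is, a difference of
classes of projective modules, if and only if $\ch_Q(u)=0$ for all
$Q\neq1$. By a theorem of Brauer, taking ordinary characters is a
bijection from the virtually projective elements onto the generalised
characters which vanish on all $p$-singular elements.

The next result is a form of the description of $T(\CO G)$ by Boltje and
Carman \cite{BC}. We include the short proof.

\begin{Proposition} \label{tuples}
For every nontrivial $p$-subgroup $Q$ of $G$ let $\lambda_Q$ be a
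generalised character of $N_G(Q)/Q$. Suppose that this family is
invariant under conjugation, and that
$\lambda_Q(x)=\lambda_{Q\langle x_p\rangle}(x)$ for all $x\in N_G(Q)$.
Then there is $u\in T(\CO G)$ such that $\ch_Q(u)=\lambda_Q$ for all
$Q\neq1$.
\end{Proposition}

\begin{proof}
If the family is nonzero, choose $Q$ of maximal order with
$\lambda_Q\neq0$. Then $\lambda_Q$ vanishes on the $p$-singular elements
of $N_G(Q)/Q$, so it is the character of a virtually projective element
of $T(\CO N_G(Q)/Q)$. Inflate this element to $N_G(Q)$ and induce it to
$G$. By the Mackey formula, the resulting element $w$ satisfies
$\ch_Q(w)=\lambda_Q$, and $\ch_R(w)=0$ unless $R$ is conjugate to a
subgroup of $Q$. By (\ref{coherence}), the family $\lambda_R-\ch_R(w)$
again satisfies the hypotheses. The result follows by induction, first on
the largest order of a subgroup with nonzero character, and then on the
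number of such subgroups of that order.
\end{proof}

For a module $M$ of a group $N$ we write $M_N=k\ten_{kN}M$ for the
coinvariants.

\begin{Proposition} \label{coinvariants}
Let $N$ be a normal subgroup of a finite group $\Pi$, and let $R$ be a
$p$-subgroup of $\Pi$ with $R\cap N=1$. Let $M$ be a $p$-permutation
$k\Pi$-module which is projective as a $kN$-module. Then $M_N$ is a
$p$-permutation module, and the maps $M^S\to(M_N)^S=(M_N)^R$ induce an
isomorphism
$$\bigoplus_S\ M(S)_{C_N(S)}\ \cong\ M_N(R)\ ,$$
where $S$ runs over representatives of the $N$-conjugacy classes of
complements of $N$ in $NR$. This isomorphism is natural in $M$, and its
component at $S$ commutes with the action of $N_\Pi(S)$.
\end{Proposition}

\begin{proof}
The maps are well defined, natural and equivariant by construction. The
vertices of the summands of $M$ meet $N$ trivially, so we may assume that
$M=k\Omega$, where $N$ acts freely on the $\Pi$-set $\Omega$. The
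$N$-orbit of a point of $\Omega$ is fixed by $R$ if and only if the
stabiliser of that point in $NR$ is a complement $S$ of $N$. Since
$N_N(S)=C_N(S)$, it follows that $(\Omega/N)^R$ is the disjoint union of
the sets $\Omega^S/C_N(S)$.
\end{proof}

Let $X$ be a bounded complex of diagonal $kG$-$kH$-bimodules and $Q$ a
$p$-subgroup of $G$. For a homomorphism $\theta:Q\to H$ we set
$$\Delta_\theta=\{(x,\theta(x))\ |\ x\in Q\}\ ,\qquad
X(\theta)=X(\Delta_\theta)\ .$$
The terms of $X(\theta)$ are projective $kC_H(\theta(Q))$-modules, and
they vanish unless $\theta$ is injective. The following formula is well
known (cf.\ \cite{Rickard}, \cite{BP}). It plays here the role which
\cite[Theorem 4.2]{Listable} plays for endopermutation sources.

\begin{Corollary} \label{endformula}
There is an isomorphism of complexes of $kC_G(Q)$-$kC_G(Q)$-bimodules
$$(X\ten_{kH}X^*)(\Delta Q)\ \cong\ \bigoplus_\theta\
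\End_{kC_H(\theta(Q))^\op}(X(\theta))\ ,$$
where $\theta$ runs over representatives of the $H$-conjugacy classes of
injective homomorphisms from $Q$ to $H$.
\end{Corollary}

\begin{proof}
Apply Proposition \ref{coinvariants} to the terms of $X\ten_kX^*$, with
$\Pi=G\times H\times G$, $N=1\times H\times1$ and
$R=\{(x,1,x)\ |\ x\in Q\}$. The complements are the groups
$\{(x,\theta(x),x)\ |\ x\in Q\}$. The corresponding summand is
$X(\theta)\ten_{kC_H(\theta(Q))}X(\theta)^*$. This is the stated
endomorphism complex, because the terms of $X(\theta)$ are projective over
$kC_H(\theta(Q))$.
\end{proof}

Finally we need the formalism of group graded bimodules, as in Marcus
\cite{Marcus}. Let $\Gamma$ be any finite group with an epimorphism onto
an abelian group $C$, with kernel $L$. Set
$$D(\Gamma)=\{(g,h)\in\Gamma\times\Gamma\ |\ gL=hL\}\ .$$
Then $\CO L$ is a module for $D(\Gamma)$ by $(g,h)a=gah^{-1}$. If $M$,
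$M'$ are $\CO D(\Gamma)$-modules, then so is $M\ten_{\CO L}M'$, with
$(g,h)$ sending $m\ten m'$ to $(g,x)m\ten(x,h)m'$ for any $x\in gL$. We
write $M^\circ$ for the dual of $M$ with the two factors of $D(\Gamma)$
exchanged. If $\mu$, $\mu'$ are the characters of $M$, $M'$, then the
characters of $K\ten_\CO(M\ten_{\CO L}M')$ and of $M^\circ$ send $(g,h)$
to
\begin{equation} \label{charproduct}
\frac{1}{|L|}\sum_{x\in gL}\mu(g,x)\mu'(x,h)
\qquad\text{and}\qquad\mu(h^{-1},g^{-1})\ ,
\end{equation}
respectively. Call $M$ {\it diagonal} if it is a $p$-permutation module
which is projective over $L\times1$ and over $1\times L$. The diagonal
modules have a Grothendieck ring $T^\Delta(D(\Gamma))$, with product
$\ten_{\CO L}$ and anti-involution $\circ$. If $|C|$ is prime to $p$, then
projectivity can be tested on $L\times L$, and so the virtually
projective elements form an ideal of this ring.

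\begin{Proposition} \label{graded}
Let $Y$ be a second finite group with an epimorphism onto $C$, with
kernel $Y_0$. Let $G$ be the fibre product of $\Gamma$ and $Y$ over $C$.
For a diagonal $\CO D(\Gamma)$-module $M$ set
$$\Phi(M)=\Ind_{D(G)}^{G\times G}(M\ten_\CO\CO Y_0)\ ,$$
where $D(G)$ acts through $D(\Gamma)$ on $M$ and through $D(Y)$ on
$\CO Y_0$. Then $\Phi(M)$ is a diagonal bimodule, and
$$\Phi(M\ten_{\CO L}M')\cong\Phi(M)\ten_{\CO G}\Phi(M')\ ,\qquad
\Phi(M^\circ)\cong\Phi(M)^*\ ,\qquad\Phi(\CO Le)\cong\CO Ge$$
for any diagonal module $M'$ and any idempotent $e\in\CO L$ which is
central in $\CO\Gamma$.
\end{Proposition}

\begin{proof}
The kernel of $G\to C$ is $G_0=L\times Y_0$. The functor
$M\mapsto M\ten_\CO\CO Y_0$ preserves diagonal modules and duals. It
turns $\ten_{\CO L}$ into $\ten_{\CO G_0}$, and it sends $\CO Le$ to
$\CO G_0e$. Induction from $D(G)$ to $G\times G$ is an equivalence onto
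the category of $C$-graded $\CO G$-$\CO G$-bimodules, with inverse given
by taking the identity component. An induced module $\Ind(W)$ is
$\CO G\ten_{\CO G_0}W$ as a left module and $W\ten_{\CO G_0}\CO G$ as a
right module, so it is diagonal if $W$ is. The graded bimodules
$\Ind(W)\ten_{\CO G}\Ind(W')$, $\Ind(W)^*$ and $\CO Ge$ have the identity
components $W\ten_{\CO G_0}W'$, $W^\circ$ and $\CO G_0e$. The statements
follow.
\end{proof}

\section{On the faithful $2$-blocks of $\GL_3(4)$}

In this section $p=2$, $\Gamma=\GL_3(4)$, $L=\SL_3(4)$, and $D=D(\Gamma)$
is formed with respect to the determinant. The centre $Z$ of $\Gamma$ is
contained in $L$, and $e_0$, $e_1$, $e_{-1}$ are the idempotents of
$\CO Z$ defined in the introduction. Let $V=\F_4^3$, let $\zeta$ be a
generator of $\F_4^\times$, and let $U$ be the group of upper
unitriangular matrices. Set
$$z=\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}\ ,\qquad
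y=z\cdot\diag(\zeta,\zeta^{-1},\zeta)\ .$$
Every involution in $\Gamma$ is $L$-conjugate to $z$. The centraliser
$C_\Gamma(z)$ is the product of $U$ with the group of matrices
$\diag(a,b,a)$; in particular $C_L(z)=U\times Z$. The centraliser of an
element of order $4$ is the product of $Z$ with a $2$-group. It follows
that every $2$-singular element of $\Gamma$ has the form
\begin{equation} \label{singular}
cv\ ,\quad\text{where $c\in Z$ and $v$ is a nontrivial $2$-element or is
conjugate to $y^{\pm1}$.}
\end{equation}
The element $y$ has order $6$ and determinant $\zeta$. We have
$|C_\Gamma(y)|=36$ and $|C_L(y)|=12$. If $1\neq c\in Z$, then $cy$ is not
conjugate to $y$, as one sees from the eigenvalue on the Jordan block of
size $2$.

\begin{Proposition} \label{unit}
There is an element $u=e_1u\in T(\CO\Gamma)$ such that $uu^*-1$ is
virtually projective, and such that the ordinary character $\psi$ of $u$
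satisfies $\psi(cv)=\iota(c)$ for all $c$, $v$ as in
{\rm(\ref{singular})}.
\end{Proposition}

\begin{proof}
For a nontrivial $2$-subgroup $Q$ the fixed space $V^Q$ has dimension $1$
or $2$. Define a linear character of $N_\Gamma(Q)/Q$ by
$$\lambda_Q(x)=\iota\bigl(\det(x|_{V^Q})\bigr)^{\dim V^Q}\ .$$
This family is invariant under conjugation, and $\lambda_Q(c)=\iota(c)$
for $c\in Z$. Let $x\in N_\Gamma(Q)$ and $R=Q\langle x_2\rangle$. If
$V^R=V^Q$, then clearly $\lambda_Q(x)=\lambda_R(x)$. Otherwise $V^Q$ is a
plane on which $x_2$ acts as a nontrivial unipotent transformation. The
$2'$-part of $x$ commutes with $x_2$, so it acts on this plane as a
scalar $a$. Then $\lambda_Q(x)=\iota(a)^4=\iota(a)=\lambda_R(x)$.

By Proposition \ref{tuples} there is $u\in T(\CO\Gamma)$ with
$\ch_Q(u)=\lambda_Q$ for all $Q\neq1$, and we may replace $u$ by $e_1u$.
Since the $\lambda_Q$ are linear, $\ch_Q(uu^*-1)=0$ for all $Q\neq1$.
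Thus $uu^*-1$ is virtually projective. By (\ref{coherence}) we have
$\psi(cv)=\iota(c)\lambda_{\langle v_2\rangle}(v)$. The last factor is
$1$ if $v$ is a $2$-element. It is also $1$ for $v=y^{\pm1}$, since $y$
acts on $V^{\langle z\rangle}$ as $\diag(\zeta,\zeta^{-1})$.
\end{proof}

Let $I$ be the set of irreducible characters of $L$ belonging to $e_1$.
We need only their degrees and their values at $z$. These are given in
the table of $3.\PSL_3(4)$ in \cite{Atlas}:
\begin{equation} \label{table}
\begin{array}{c|rrrrrrrrr}
\chi(1)&15&15&15&21&45&45&63&63&84\\ \hline
\chi(z)&-1&-1&-1&5&-3&-3&-1&-1&4
\end{array}
\end{equation}
If $\chi\in I$ is $\Gamma$-stable, let $\hat\chi$ be an irreducible
character of $\Gamma$ extending $\chi$. Otherwise let $\hat\chi$ be the
function obtained by extending $\chi$ by zero. Decomposing $KLe_1$ into
matrix algebras shows that the character $\rho$ of the $\CO D$-module
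$\CO Le_1$ is
\begin{equation} \label{rhoone}
\rho(g,h)=\sum_{\chi\in I}\hat\chi(g)\hat\chi(h^{-1})\ .
\end{equation}
Computing the same trace on the basis $L$ of $\CO L$ gives
\begin{equation} \label{rhotwo}
\rho(g,h)=\frac13\sum_{c\in Z}\iota(c)^{-1}\,
|\{a\in L\ |\ a^{-1}cga=h\}|\ .
\end{equation}
In particular, $\rho(g,h)=0$ if exactly one of $g$, $h$ is $2$-singular.

Let $\sigma$ be the automorphism of the $|\Gamma|$-th cyclotomic field
which fixes the roots of unity of $2$-power order and inverts those of
odd order. Then $\chi\mapsto\chi^\sigma$ is a bijection from $I$ onto the
set of irreducible characters of $L$ belonging to $e_{-1}$. Such
bijections were used by Kessar \cite{Kessar} to construct isotypies.

\begin{Lemma} \label{extensions}
The extensions $\hat\chi$ can be chosen such that
$\hat\chi^\sigma(g)=\psi(g)\hat\chi(g)$ for all $\chi\in I$ and all
$2$-singular $g\in\Gamma$.
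\end{Lemma}

\begin{proof}
By (\ref{rhoone}) and (\ref{rhotwo}) we have
$$\sum_{\chi\in I}|\hat\chi(y)|^2=\rho(y,y)=\frac{|C_L(y)|}{3}=4\ .$$
Each $\hat\chi(y)$ lies in $\Z[\omega]$, where $\omega=\iota(\zeta)$, so
each summand is a nonnegative integer. The four characters of degrees
$21$, $63$, $63$, $84$ are $\Gamma$-stable, since the $\Gamma$-orbits in
$I$ have length $1$ or $3$. For these characters
$\hat\chi(y)\equiv\chi(z)$ modulo $1-\omega$, and $\chi(z)$ is prime to
$3$ by (\ref{table}). Hence these four values are nonzero. They are
therefore units of $\Z[\omega]$, and $\hat\chi(y)=0$ for the other five
characters.

The units of $\Z[\omega]$ are the $\pm\omega^i$, and
$\iota(\det y)=\omega$. After multiplying the extensions by suitable
powers of $\iota\circ\det$, we may thus assume that
$\hat\chi(y)=\hat\chi(y^{-1})\in\{0,\pm1\}$ for all $\chi\in I$. Then
$\sigma$ fixes $\hat\chi(v)$ for every $v$ as in (\ref{singular}), and so
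$$\hat\chi^\sigma(cv)=\iota(c)^{-1}\hat\chi(v)
=\iota(c)^{-2}\hat\chi(cv)=\psi(cv)\hat\chi(cv)\ .\qedhere$$
\end{proof}

\begin{Theorem} \label{delta}
There is an element $\delta=e_{-1}\delta e_1\in T^\Delta(D)$ such that
$$\delta^\circ\delta=[\CO Le_1]\qquad\text{and}\qquad
\delta\delta^\circ=[\CO Le_{-1}]\ .$$
\end{Theorem}

\begin{proof}
For a $p$-permutation $\CO\Gamma$-module $W$ set
$J(W)=\Ind_{\Delta\Gamma}^D(W)$. This is $W\ten_\CO\CO L$ with the action
$(g,h)(w\ten a)=gw\ten gah^{-1}$. The map
$$(w\ten a)\ten(w'\ten a')\mapsto w\ten aw'\ten aa'\qquad(a,a'\in L)$$
is an isomorphism $J(W)\ten_{\CO L}J(W')\cong J(W\ten_\CO W')$. Thus $J$
induces a ring homomorphism $T(\CO\Gamma)\to T^\Delta(D)$, which
preserves duals and virtually projective elements.

Set $\delta_0=J(u)e_1$, with $u$ as in Proposition \ref{unit}. Since
$u=e_1u$, we also have $\delta_0=e_{-1}J(u)$. Hence, modulo virtually
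projective elements,
\begin{equation} \label{stableinverse}
\delta_0^\circ\delta_0\equiv[\CO Le_1]\ ,\qquad
\delta_0\delta_0^\circ\equiv[\CO Le_{-1}]\ .
\end{equation}
The character of $\delta_0$ sends $(g,h)$ to $\psi(g)\rho(g,h)$.

With the extensions chosen as in Lemma \ref{extensions}, define
$$\mu(g,h)=\sum_{\chi\in I}\hat\chi^\sigma(g)\hat\chi(h^{-1})
\qquad((g,h)\in D)\ .$$
This is a character of $D$. Indeed, a stable $\chi$ contributes the
restriction of a character of $\Gamma\times\Gamma$, and an orbit of
length $3$ contributes a character induced from $L\times L$.

We claim that $\mu$ agrees with the character of $\delta_0$ on every
$2$-singular element $(g,h)$ of $D$. If $g$ is $2$-singular, then
$\mu(g,h)=\psi(g)\rho(g,h)$ by Lemma \ref{extensions} and (\ref{rhoone}).
If $g$ is $2$-regular, then $h$ is $2$-singular, and $\rho(g,h)=0$. Lemma
\ref{extensions}, applied to $h^{-1}$, gives
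$\mu(g,h)=\psi(h^{-1})^{-1}\rho(g,h)^\sigma=0$. This proves the claim.

It follows that there is a virtually projective element
$\pi=e_{-1}\pi e_1$ such that $\delta=\delta_0+\pi$ has the character
$\mu$. The congruences (\ref{stableinverse}) remain true for $\delta$. A
virtually projective element is determined by its character, so it
remains to compare characters.

Let $\chi,\chi'\in I$ and $g\in\Gamma$. The average of
$\hat\chi(x^{-1})\hat\chi'(x)$ over $x\in gL$ is zero if
$\chi\neq\chi'$. If $\chi=\chi'$ it is $1$, except when $\chi$ is not
stable and $g\notin L$, in which case $\hat\chi$ vanishes on $gL$. The
same holds after applying $\sigma$. By (\ref{charproduct}), the
characters of $\delta^\circ\delta$ and $\delta\delta^\circ$ are therefore
$\rho$ and $\rho^\sigma$. These are the characters of $\CO Le_1$ and
$\CO Le_{-1}$.
\end{proof}

\section{Local characters of splendid complexes}

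In this section $p$ is arbitrary, and we keep the following hypotheses.
Let $G$, $H$ be finite groups of order divisible by $p$, with central
$p'$-subgroups $Z_G$, $Z_H$. Let $e$, $f$ be primitive idempotents of
$kZ_G$, $kZ_H$. Let $X$ be a bounded complex of diagonal
$kGe$-$kHf$-bimodules such that
$$X\ten_{kH}X^*\simeq kGe\oplus W$$
for a bounded complex $W$ of projective bimodules.

We call a $p$-subgroup $Q$ of $G$ {\it centric} if
$C_G(Q)=Z(Q)\times Z_G$, and similarly for $H$. Centric subgroups are
nontrivial, and every $p$-subgroup containing a centric subgroup is
centric. If $\theta:Q\to H$ is an injective homomorphism with centric
image, we set
$$\bar X(\theta)=X(\theta)_{1\times Z(\theta(Q))}\ .$$
This is a complex of $p$-permutation modules for
$N_{G\times H}(\Delta_\theta)$. When we speak of the dimension of the
homology of a complex, we mean the sum over all degrees.

\begin{Lemma} \label{uniqueclass}
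Let $Q$ be a centric subgroup of $G$. There is exactly one
$H$-conjugacy class of injective homomorphisms $\theta:Q\to H$ such that
$X(\theta)$ is not acyclic. If $\theta$ is an injective homomorphism with
centric image, then the homology of $\bar X(\theta)$ has dimension $1$ if
$\theta$ is in this class, and is zero otherwise.
\end{Lemma}

\begin{proof}
We have $W(\Delta Q)=0$. By Corollary \ref{endformula},
$$\bigoplus_\theta\End_{kC_H(\theta(Q))^\op}(X(\theta))\ \simeq\
kC_G(Q)e\ \cong\ kZ(Q)\ .$$
The right side is an indecomposable bimodule. So exactly one summand on
the left has nonzero homology, and this homology is concentrated in
degree zero and has dimension $|Z(Q)|$. A bounded complex of projective
modules is acyclic if and only if its endomorphism complex is acyclic.
This proves the first statement.

Suppose that $\theta(Q)$ is centric, and set $Z'=Z(\theta(Q))$. Then
$kC_H(\theta(Q))f\cong kZ'$ is local. As a complex of $kZ'$-modules,
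$X(\theta)$ is homotopy equivalent to a bounded complex $F$ of free
modules whose differentials have images in the radical. If $X(\theta)$ is
acyclic, then $F=0$, and $\bar X(\theta)$ is acyclic. Otherwise let
$a\leq b$ be the lowest and highest cohomological degrees in which $F$ is
nonzero. A homomorphism $F^a\to F^b$ whose image is not in the radical is
a cycle of degree $b-a$ in $\End(F)$ and is not a boundary. Hence $a=b$.
If $F^a$ has rank $r$, then $r^2|Z'|=|Z(Q)|=|Z'|$. Thus $r=1$, and the
result follows.
\end{proof}

Fix a centric subgroup $P$ of $G$ and an injective homomorphism
$\varphi:P\to H$ such that $X(\varphi)$ is not acyclic. Let $\CC$ be the
set of subgroups $Q$ of $P$ such that both $Q$ and $\varphi(Q)$ are
centric. For $Q\in\CC$ we write
$$\Delta_\varphi Q=\Delta_{\varphi|_Q}\ ,\qquad
N_Q=N_{G\times H}(\Delta_\varphi Q)\ ,\qquad
\bar X_Q=\bar X(\varphi|_Q)\ .$$

\begin{Lemma} \label{transitivity}
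Let $Q,R\in\CC$ with $Q$ normal in $R$. Suppose that $X(\varphi|_R)$ is
not acyclic. Then there is a quasi-isomorphism
$\bar X_R\to\bar X_Q(\Delta_\varphi R)$ of complexes of
$k(N_Q\cap N_R)$-modules.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{coinvariants} to the terms of $X(\varphi|_Q)$.
Here $\Pi=N_Q/\Delta_\varphi Q$, the normal subgroup $N$ is the image of
$1\times Z(\varphi(Q))$, and the $p$-subgroup is
$\Delta_\varphi R/\Delta_\varphi Q$. The complements are the groups
$\Delta_\theta/\Delta_\varphi Q$, where $\theta:R\to H$ is a homomorphism
which agrees with $\varphi$ on $Q$ and satisfies
$\theta(x)\in\varphi(x)Z(\varphi(Q))$ for all $x\in R$. Such a $\theta$
has image $\varphi(R)$, and so it is injective. The centraliser in $N$ of
the complement is the image of $1\times Z(\varphi(R))$. We obtain
$$\bar X_Q(\Delta_\varphi R)\cong\bigoplus_\theta\bar X(\theta)\ ,$$
with $\theta$ running over these homomorphisms up to conjugation by
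$Z(\varphi(Q))$.

If an element of $H$ conjugates $\varphi|_R$ to such a $\theta$, then it
centralises $\varphi(Q)$, and so it lies in $Z(\varphi(Q))\times Z_H$.
Thus, by Lemma \ref{uniqueclass}, all summands other than $\bar X_R$ are
acyclic. The inclusion of $\bar X_R$ is equivariant by Proposition
\ref{coinvariants}.
\end{proof}

\begin{Theorem} \label{localcharacters}
Let $Q\in\CC$.

\smallskip\noindent (i)
The homology of $\bar X_Q$ has dimension $1$. It therefore affords a
linear character $\nu_Q:N_Q\to k^\times$.

\smallskip\noindent (ii)
The first projection $N_Q\to N_G(Q)$ is surjective, with kernel
$1\times C_H(\varphi(Q))$.

\smallskip\noindent (iii)
If $Q$ is normal in $P$, then $\nu_Q(x)^{p-1}=\nu_P(x)^{p-1}$ for all
$x\in N_Q\cap N_P$.
\end{Theorem}

\begin{proof}
For (i) we use induction on $|P:Q|$; the case $Q=P$ is Lemma
\ref{uniqueclass}. If $Q<P$, set $R=N_P(Q)$. By induction and Lemma
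\ref{transitivity}, the complex $\bar X_Q(\Delta_\varphi R)$ has Euler
characteristic $\pm1$. The Euler characteristic of $\bar X_Q$ is
congruent to this modulo $p$, so $\bar X_Q$ is not acyclic. Now (i)
follows from Lemma \ref{uniqueclass}, which also shows that
$X(\varphi|_Q)$ is not acyclic.

Let $s\in N_G(Q)$. The conjugate of $\Delta_\varphi Q$ by $(s,1)$ has the
form $\Delta_\theta$ for a homomorphism $\theta:Q\to H$, and $X(\theta)$
is not acyclic. By Lemma \ref{uniqueclass}, $\theta$ is $H$-conjugate to
$\varphi|_Q$. So $(s,h)\in N_Q$ for some $h\in H$. The description of the
kernel is immediate, and (ii) follows.

For (iii) we may assume that $x$ is a $p'$-element. Restrict $\bar X_Q$
to the group $\langle\Delta_\varphi P,x\rangle/\Delta_\varphi Q$. The
$p$-subgroups of this group are the $\Delta_\varphi R/\Delta_\varphi Q$
with $Q\leq R\leq P$. By (i) and Lemma \ref{transitivity}, the Brauer
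construction of $\bar X_Q$ at each of them has homology of dimension $1$,
and for $R=P$ the element $x$ acts on this homology by $\nu_P(x)$. The
statement now follows from Miller's result, Proposition \ref{frobenius}
in the Appendix.
\end{proof}

\section{Proof of Theorem \ref{family} and of Theorem \ref{main}}

Let $p=2$ and $G=G_n$, and keep the notation of Section 3. The group
$P=U^n$ is a Sylow $2$-subgroup of $G$. We have $N_G(P)=P\rtimes T$,
where $T$ is the group of tuples of diagonal matrices in $G$, and
$C_G(P)=Z(P)\times Z^n$. For $g\in G$ we write $\det g$ for the common
determinant of the components of $g$.

\begin{proof}[{Proof of Theorem \ref{family} (i) and (ii)}]
By (\ref{table}), no block of $\CO Le_1$ has defect zero. Hence none of
these blocks is annihilated by $\Br_{\langle z\rangle}$. Since
$C_L(z)=U\times Z$, the idempotent $\Br_{\langle z\rangle}(e_1)$ is
primitive. So $e_1$ is a block of $\CO L$. It contains characters of odd
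degree, and therefore has defect group $U$. The same holds for $e_{-1}$.

Thus for $\eps\in\{\pm1\}^n$ the idempotent $e_\eps$ is a block of
$\CO L^n$ with defect group $P$. Since $L^n$ is normal of index $3$ in
$G$, every block of $\CO Ge_\eps$ has defect group $P$. As
$\Br_P(e_\eps)$ is primitive in $kC_G(P)$, there is only one such block.
This proves (i).

Products and duals of $p$-permutation equivalences are $p$-permutation
equivalences. For (ii) we may therefore assume that $\eps$ and $\eps'$
differ in one coordinate only, say $\eps_1=1$ and $\eps'_1=-1$. The group
$G$ is the fibre product over $\F_4^\times$ of $\Gamma$ and $Y=G_{n-1}$,
where we take $Y=\F_4^\times$ if $n=1$. Let $f\in\CO Y_0$ be the
idempotent given by $\eps_2,\dots,\eps_n$. It is central in $\CO Y$, and
so it acts in the same way on both sides of each bimodule $\Phi(M)$. Set
$\gamma=\Phi(\delta)f$, with $\delta$ as in Theorem \ref{delta}. This is
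a virtual diagonal $\CO Ge_{\eps'}$-$\CO Ge_\eps$-bimodule, and
Proposition \ref{graded} gives
$$\gamma^*\gamma=\Phi(\delta^\circ\delta)f=[\CO Ge_\eps]\ ,\qquad
\gamma\gamma^*=\Phi(\delta\delta^\circ)f=[\CO Ge_{\eps'}]\ .\qedhere$$
\end{proof}

For (iii) we need some notation for roots and coroots. For $a\in\{1,2\}$
let $U_a$ be the subgroup of $U$ on which the $(a,a+1)$-entry vanishes.
Then $C_\Gamma(U_a)=U_a\times Z$. Let $Q_{i,a}$ be obtained from $P$ by
replacing the $i$-th factor by $U_a$. This is a $T$-invariant normal
subgroup of $P$, and it is centric with respect to $Z_G=Z^n$.

The group $T$ acts on $P/Q_{i,a}\cong\F_4$ through a character
$\alpha_{i,a}:T\to\F_4^\times$. If the $i$-th component of $t$ is
$\diag(t_1,t_2,t_3)$, then $\alpha_{i,a}(t)=t_a/t_{a+1}$. Let $h_{i,1}$,
$h_{i,2}$, $c_i$ be the elements of $T$ with $i$-th components
$$\diag(\zeta,\zeta^{-1},1)\ ,\qquad\diag(1,\zeta,\zeta^{-1})\ ,\qquad
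\diag(\zeta,\zeta,\zeta)\ ,$$
respectively, and with all other components trivial. We have
$\alpha_{i,a}(h_{i,a})=\zeta^2$. Since $\F_4^\times$ has order $3$, we
also have
\begin{equation} \label{relations}
h_{i,1}h_{i,2}^{-1}=c_i\ ,\qquad
\alpha_{i,1}(t)\alpha_{i,2}(t)^{-1}=\det t\quad(t\in T)\ .
\end{equation}

The Frattini quotient of $P$ is the direct sum of the simple
$\F_2T$-modules $P/Q_{i,a}$. Two of these are isomorphic only if their
characters are equal or inverse to each other. Evaluating at the
$h_{i,a}$ and using (\ref{relations}) shows that they are pairwise
nonisomorphic. So the $Q_{i,a}$ are exactly the maximal ones among the
proper $T$-invariant subgroups of $P$ containing its Frattini subgroup.

Let $S_{i,a}\cong\SL_2(4)$ be the subgroup of the $i$-th factor $L$
acting on the basis vectors $a$ and $a+1$. It is perfect, and it contains
$h_{i,a}$. The group $Q_{i,a}S_{i,a}$ is normal in $N_G(Q_{i,a})$ with
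abelian quotient. Thus
\begin{equation} \label{derived}
h_{i,a}\in[N_G(Q_{i,a}),N_G(Q_{i,a})]\leq Q_{i,a}S_{i,a}\ ,\qquad
T\cap Q_{i,a}S_{i,a}=\langle h_{i,a}\rangle\ .
\end{equation}

\begin{proof}[{Proof of Theorem \ref{family} (iii)}]
The permutations of the components are automorphisms of $G$, and so is
the map taking the inverse transpose of every component. The latter sends
$e_\eps$ to $e_{-\eps}$. An automorphism of $G$ induces a splendid Morita
equivalence, so the condition is sufficient.

Conversely, let $X$ be a splendid stable equivalence of
$kGe_\eps$-$kGe_{\eps'}$-bimodules. We apply Section 4 with $H=G$ and
$Z_G=Z_H=Z^n$. Choose $\varphi:P\to G$ such that $X(\varphi)$ is not
acyclic. By Sylow's theorem we may assume that $\varphi(P)=P$.

The group $N_P$ is contained in $PT\times PT$, so it has a normal Sylow
$2$-subgroup; let $E$ be a complement. After conjugating
$\Delta_\varphi P$ by an element of $P\times P$ we may assume that
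$E\leq T\times T$. The group $E$ contains $Z^n\times Z^n$. For
$(t,t')\in E$ we have $\varphi(txt^{-1})=t'\varphi(x)t'^{-1}$ for all
$x\in P$; in particular, $t\in Z^n$ if and only if $t'\in Z^n$. By
Theorem \ref{localcharacters} (ii) the first projection $E\to T$ is
surjective. Comparing orders, so is the second.

It follows that $\varphi$ permutes the $T$-invariant subgroups of $P$,
and hence it permutes the $Q_{i,a}$. In particular these subgroups belong
to $\CC$. Let $Q=Q_{i,a}$ and $Q'=\varphi(Q)=Q_{j,b}$.Then $E\leq N_Q$, and $\varphi$ induces an isomorphism of $\F_2E$-modules
$P/Q\cong P/Q'$. So there is a sign $\eta=\eta_{i,a}$ such that
\begin{equation} \label{roots}
\alpha_{j,b}(t')=\alpha_{i,a}(t)^\eta\qquad((t,t')\in E)\ .
\end{equation}
We claim that
\begin{equation} \label{coroots}
(h_{i,a},h_{j,b}^\eta)\in E\qquad\text{and}\qquad
\nu_P(h_{i,a},h_{j,b}^\eta)=1\ .
\end{equation}

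By Theorem \ref{localcharacters} (ii) and (\ref{derived}), the derived
subgroup of $N_Q$ contains an element $(h_{i,a},x)$, and then
$x\in Q'S_{j,b}$. Choose $t'$ with $(h_{i,a},t')\in E$. Then
$t'^{-1}x\in C_G(Q')=Z(Q')\times Z^n$. After multiplying $t'$ by an
element of $Z^n$ we may assume that $x=t'w$ with $w\in Z(Q')$. Now
$t'\in T\cap Q'S_{j,b}=\langle h_{j,b}\rangle$, and (\ref{roots}) forces
$t'=h_{j,b}^\eta$. The character $\nu_Q$ is trivial on the derived
subgroup of $N_Q$ and on the $2$-element $(1,w)$. Hence
$\nu_Q(h_{i,a},t')=1$. Since $p=2$, Theorem \ref{localcharacters} (iii)
says that $\nu_Q$ and $\nu_P$ agree on $E$. This proves (\ref{coroots}).

Now fix $i$. Write $\varphi(Q_{i,1})=Q_{j,b}$ and
$\varphi(Q_{i,2})=Q_{j',b'}$, and set $\eta=\eta_{i,1}$,
$\eta'=\eta_{i,2}$. By (\ref{relations}) and (\ref{coroots}), the element
$$(c_i,\ h_{j,b}^{\eta}\,h_{j',b'}^{-\eta'})$$
lies in $E$ and in the kernel of $\nu_P$. Its first entry lies in $Z^n$,
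and hence so does its second. This is only possible if $j'=j$ and
$\eta'=\eta$, and then $b'\neq b$. Set $\kappa_i=\eta$ if $b=1$, and
$\kappa_i=-\eta$ if $b=2$. The displayed element is then
$(c_i,c_j^{\kappa_i})$. It acts on all terms of $X$ as the scalar
$\iota(\zeta)^{\eps_i-\kappa_i\eps'_j}$, and so
$$\eps_i=\kappa_i\,\eps'_j\ .$$
The map $i\mapsto j$ is a permutation, since $\varphi$ permutes the
$Q_{i,a}$. Finally, (\ref{relations}) and (\ref{roots}) give
$$\det t'=\alpha_{j,1}(t')\alpha_{j,2}(t')^{-1}=(\det t)^{\kappa_i}
\qquad((t,t')\in E)\ .$$
The determinant is nontrivial on $T$, so $\kappa_i$ does not depend on
$i$. Thus $\eps'$ is a permutation of $\eps$ or of $-\eps$.

The last statement of the Theorem follows, because the orbits on
$\{\pm1\}^n$ under permutations and simultaneous change of sign are
distinguished by the absolute value of the integer $\sum_i\eps_i$.
\end{proof}

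\begin{proof}[{Proof of Theorem \ref{main}}]
Apply Theorem \ref{family} with $n=2$, $b=e_{(1,1)}$ and $c=e_{(1,-1)}$.
A splendid Rickard equivalence over $\CO$ or over $k$ would yield a
splendid stable equivalence over $k$.
\end{proof}

\begin{Remark}
The case $n=1$ shows that local equivalences need not glue when no global
bimodule is given in advance, as it is in \cite[Theorem 1.1]{Listable}.
For every nontrivial $2$-subgroup $Q$ of $\Gamma$, the map
$x\mapsto\lambda_Q(x)x$, with $\lambda_Q$ as in the proof of Proposition
\ref{unit}, induces isomorphisms $kN_\Gamma(Q)e_1\cong kN_\Gamma(Q)e_0$
and $kC_\Gamma(Q)e_1\cong kC_\Gamma(Q)e_0$. These isomorphisms fix all
$2$-elements and are compatible with conjugation. Nevertheless, by
Theorem \ref{family} (iii) there is no splendid stable equivalence
between $k\Gamma e_1$ and $k\Gamma e_0$.
\end{Remark}

\section{Appendix}

The proof of Theorem \ref{localcharacters} used the Frobenius stability
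property of endotrivial complexes, which is due to Miller \cite{Miller}.
We give a proof in the form needed here. It rests on the following
splitting criterion \cite[Proposition 6.1]{Listable}: if $M$ is an
indecomposable $p$-permutation $kG$-module with vertex $R$, and
$\alpha:M\to M'$ is a homomorphism to a $p$-permutation $kG$-module such
that $\alpha(R)$ is injective, then $\alpha$ is split injective.

\begin{Proposition}[Miller] \label{frobenius}
Let $G$ be a finite group and $Y$ a bounded complex of $p$-permutation
$kG$-modules. Suppose that for every $p$-subgroup $R$ of $G$ the homology
of $Y(R)$ has dimension $1$, and let $\nu_R$ be the character of $N_G(R)$
which it affords. Then $\nu_R(x)^{p-1}=\nu_1(x)^{p-1}$ for all
$x\in N_G(R)$.
\end{Proposition}

\begin{proof}
Let $Y'$ be obtained from $Y$ by extending scalars along the automorphism
$a\mapsto a^p$ of $k$. The homology of $Y'(R)$ lies in the same degree as
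that of $Y(R)$, and it affords $\nu_R^p$. Set $F=Y'\ten_kY^*$. For every
$R$, the homology of $F(R)$ is concentrated in degree zero and affords
$\nu_R^{p-1}$. These properties are unchanged if we remove all
contractible direct summands from $F$, and we do so.

Let $a$ be the lowest cohomological degree with $F^a\neq0$, and suppose
that $a<0$. Let $M$ be an indecomposable summand of $F^a$, with vertex
$R$. The differential $F^a(R)\to F^{a+1}(R)$ is injective. By the
splitting criterion, the differential restricts to a split injective map
$M\to F^{a+1}$. Then $F$ has a nonzero contractible summand, a
contradiction. So $F$ vanishes in negative degrees. The same argument for
$F^*$ shows that $F$ vanishes in positive degrees.

Thus $F$ is a module of dimension $1$, affording $\nu_1^{p-1}$. Its
Brauer construction at $R$ is its restriction to $N_G(R)$, which proves
the result.
\end{proof}

\end{document}
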